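\documentclass[english]{article}
\usepackage{babel,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Tr{{\rm Tr}\,}
\def\Cov{{\rm Cov}}
\def\one{{\bf 1}}
\def\S{\mathcal{S}}
\def\F{\mathcal{F}}

\begin{document}

\title{Chaos of the Pure States in Spherical Spin-Glasses\\
with Continuous Replica Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gibbs weights at two temperatures of generic multi-$p$-spin
spherical models with continuous replica symmetry breaking. It has been
predicted that the states at the lower temperature descend from those at
the higher one, with the weights of the generalized random-energy model.
We prove that this is false. The relative weights of corresponding clusters
contain an independent Brownian factor, whose variance is explicit and
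diverges at the self-overlap $q_1$ of the warmer states. As a consequence the
descendants of those states have zero weight. The overlap between the two
temperatures exceeds $q_1-\varepsilon$ with probability at most
$\varepsilon^{1+w^2/16-o(1)}$, where $w$ is the mass of the Parisi measure at
$q_1$. For the marginal models on the boundary of the class we prove complete
chaos in temperature.
\end{abstract}

\section*{Introduction}

The equilibrium states of a mean-field spin-glass form an ultrametric tree,
and it is an old question whether this tree and its weights survive a change
of temperature. The hypothesis of chaos \cite{FH,BM} says that they do not:
in zero field, two configurations of one sample drawn at temperatures
$T_1>T_2$ should have vanishing overlap. For Ising spins this has been proved
in generic even models \cite{P16} and recently in the
Sherrington-Kirkpatrick model \cite{AL}. For spherical spins the answer
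depends on the model. At low temperature there is no chaos in the pure
$p$-spin model \cite{S17}, while there is chaos in mixtures close to it
\cite{BSZ}. Chaos also holds in generic even mixtures if the two Parisi
measures, multiplied by their inverse temperatures, differ already at the
bottom of their supports \cite{CP17}.

Spherical models with continuous replica symmetry breaking (RSB) \cite{N95}
escape these results, because their rescaled Parisi measures coincide all the
way up to the self-overlap $q_1$ of the states at $T_1$. Rizzo \cite{R02}
found that their two-temperature saddle point equations have solutions with
any overlap in $[0,q_1]$ and no cost in free energy. He concluded that there
is no chaos, that each cluster at $T_1$ has a ``twin'' at $T_2$, and that each
equilibrium state at $T_2$ is the ``son'' of a state at $T_1$. Since the same
solutions occur in the generalized random-energy model (GREM) \cite{FN}, he
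conjectured that twins have equal reference free energies, so that the joint
weights are those of the GREM. Chen and Panchenko \cite{CP17} single out these
models as a case that their methods do not reach. The difficulty is that
weights depend on free-energy differences of order one, which are invisible
both to the saddle point and to the rigorous landscape approach of \cite{S18}.

In this paper we identify a term of order one that distinguishes the two
temperatures, and we use it to disprove the conjecture. Our results hold for
generic mixtures and for every pair of temperatures below the critical one.
First, along a branch of the tree the weights at $T_2$ contain the exponential
of a Brownian motion, which is independent of the weights at $T_1$ seen from
that branch. Its variance $V(q)$ at level $q$ is explicit and diverges
logarithmically at $q_1$. Second, the twin of an equilibrium state at $T_1$
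has zero weight at $T_2$. The GREM gives the two-temperature overlap an atom
at $q_1$; we show instead that the probability of exceeding $q_1-\varepsilon$
is smaller than a power of $\varepsilon$ greater than one. Third, when the
universal function $y_u(q)$ of \cite{R02} is constant there is complete chaos,
although the rescaled Parisi measures still coincide below $q_1$. When $y_u$
is not constant, we do not decide whether some correlation survives at the
levels strictly between $0$ and $q_1$.

The Brownian term comes from the fluctuations of the spectrum of the Hessian
of the energy. Such fluctuations, or equivalently those of the cycles of the
couplings, are known to govern the free energy at high temperature
\cite{ALR,BL} and inside the states of the pure model \cite{S17}. Our use of
Chebyshev polynomials and integration by parts follows random matrix theory
\cite{J98}. It is also known that random marks attached to the states change
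the two-temperature overlap while leaving the usual one unchanged
\cite{KM,DM,PZ}. What is new here is that these fluctuations are extracted
rigorously in a phase with continuous RSB, where no description of the states
by critical point counting is available.

In section 1 we define the model and state the results. In section 2 we obtain
ultrametricity between the two temperatures by Panchenko's method
\cite{P13,P16}. In section 3 we exhibit the Brownian factor, and in section 4
we deduce the bounds on the overlap. We then give our conclusions. The
computations with the Hessian are carried out in the two appendices.

\section{The overlap between two temperatures}

On the sphere $|\sigma|^2=N$ we consider the Hamiltonian
\[
H(\sigma)=\sum_{p\ge2}\gamma_pH_p(\sigma),\qquad
H_p(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p}g_{i_1\dots i_p}
\sigma_{i_1}\cdots\sigma_{i_p},
\]
with independent standard Gaussian couplings and $\sum_p2^p\gamma_p^2<\infty$.
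Its covariance is $N\xi(R(\sigma,\tau))$, where $R(\sigma,\tau)=\sigma\cdot\tau/N$
and $\xi(q)=\sum_p\gamma_p^2q^p$. For $a=1,2$ the Gibbs measure $G_a$ has
density proportional to $e^{\beta_aH}$. We assume throughout that
\begin{itemize}
\item the model is \emph{generic}: the constants and the powers $q^p$ with
$\gamma_p\ne0$ span a dense subspace of $C[-1,1]$;
\item $\gamma_2\neq0$, and $\chi(q)=\xi''(q)^{-1/2}$ is concave on $[0,1]$;
\item $\chi(0)<\beta_1<\beta_2$, so that both temperatures are below the
critical one.
\end{itemize}
The function
\[
y(q)=-\chi'(q)=\frac{\xi'''(q)}{2\xi''(q)^{3/2}}
\]
is the $y_u$ of \cite{R02}. It is analytic, nondecreasing, and positive on
$(0,1]$, so it is either strictly increasing or constant. The first case is
that of continuous RSB. An example is $\xi=q^2/2+cq^4$ with $0<c<1/24$, plus
sufficiently small terms of all orders. The second case is marginal one-step
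RSB, and an example is $\gamma_p^2=y^{p-2}/p$ with a constant $0<y<1/2$.

Let $q_a\in(0,1)$ be the solution of $\chi(q)=\beta_a(1-q)$. By concavity it
is unique, $q_1<q_2$, $y(q_a)<\beta_a$, and $\chi(q)>\beta_a(1-q)$ for $q>q_a$.
The free energy converges to the minimum of the Crisanti-Sommers functional
\cite{T06,C13}. The minimizer is the measure $\mu_a$ given by
\begin{equation}\label{parisi}
\beta_a\mu_a([0,q])=y_a(q):=
\begin{cases}y(q),&q<q_a,\\ \beta_a,&q\ge q_a,\end{cases}
\qquad\text{and we put}\quad \chi_a(q)=\int_q^1y_a(s)\,ds .
\end{equation}
This is Proposition 2 of \cite{CP17}, and the verification does not use the
evenness assumed there. Indeed, the functional is convex, and its derivative
with respect to $\mu_a([0,s])$ is a positive multiple of
$\int_0^s(\chi^{-2}-\chi_a^{-2})$. This vanishes for $s\le q_a$ and is negative
for $s>q_a$, where $\mu_a([0,s])$ is already maximal. Notice that
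$\chi_1=\chi_2=\chi$ on $[0,q_1]$, while $\chi_2>\chi_1$ on $(q_1,1)$. We write
\[
w=\mu_1(\{q_1\})=1-y(q_1)/\beta_1\in(0,1).
\]

The limiting free energy is convex in $\gamma_p$ and is touched from above by
a smooth function, so it is differentiable in $\gamma_p$. The standard
convexity argument \cite{P10} then gives, for $\gamma_p\ne0$ and $\sigma$ drawn
from $G_a$,
\begin{equation}\label{conc}
\frac{H_p(\sigma)}{\gamma_pN}\longrightarrow
\beta_a\Big(1-\int q^p\,d\mu_a\Big)\qquad\text{in }L^1 .
\end{equation}
By integration by parts and genericity, the law of the overlap of two samples
from $G_a$ converges to $\mu_a$.

We draw infinitely many replicas $\sigma^l$ from each Gibbs measure,
independently given the disorder. Replica $l$ has \emph{type} $a_l$ if it is
drawn from $G_{a_l}$, and we put $b_l=\beta_{a_l}$. The symbols $\P$ and $\E$
include both the disorder and the replicas. A \emph{limit array} is a limit in
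law, along a subsequence of $N$, of the array $R_{ll'}=R(\sigma^l,\sigma^{l'})$.
Our statements hold for every limit array, with constants $C,c>0$ that do not
depend on it.

In a limit array, let $\nu_{a,i}$ be the limiting empirical distribution of
the overlaps $R_{il}$ as $l$ runs over the replicas of type $a$. It exists by
de Finetti's theorem, and it is the limit in law of the distribution of
$R(\sigma^i,\cdot)$ under $G_a$. We write $\nu_1,\nu_2$ for these two random
measures when $i$ is a fixed replica of type 1. Thus $\nu_1([q,1])$ is the
weight at $T_1$ of the cluster of level $q$ containing that replica, and
$\nu_2([q,1])$ is the weight at $T_2$ of its twin. The limiting law of the
overlap between the two temperatures is $\rho=\E\nu_2$.

The variance that appears in our results is
\begin{equation}\label{V}
V(r)=\sum_{k\ge2}\frac{d_k^2}{2k}\,\xi''(r)^k,\qquad
d_k=k\int_{q_1}^1\big(\chi_2(s)^{k-1}-\chi_1(s)^{k-1}\big)ds>0 .
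\end{equation}
We write $V_K$ for the sum over $k\le K$. For $0\le r<q_1$ the series
converges, and it sums to
\[
V(r)=\frac{\xi''(r)}2\sum_{a,a'}(-1)^{a+a'}\int_{q_1}^1\!\int_{q_1}^1
\frac{ds\,dt}{\big(1-\xi''(r)\chi_a(s)\chi_{a'}(t)\big)^2}.
\]
The functions $\chi_1$ and $\chi_2$ decrease from the common value $\chi(q_1)$
with initial slopes $-\beta_1$ and $-y(q_1)$. Hence
$d_k\sim\chi(q_1)^k\,w/y(q_1)$ as $k\to\infty$. Since
$\xi''(q_1)\chi(q_1)^2=1$, we get $V(q_1)=\infty$ and
\begin{equation}\label{Vlog}
V(q_1-\varepsilon)\sim\frac{w^2}{2y(q_1)^2}\log\frac1\varepsilon
\qquad(\varepsilon\to0).
\end{equation}

\begin{theorem}\label{thmB}
Let $y$ be strictly increasing and $0<q<q_1$. The pair $(\nu_1,\nu_2)$ can be
realized together with a standard Brownian motion $B$ and a random probability
measure $\nu'$, so that $B$ is independent of $(\nu_1,\nu')$ and
\[
\nu_2(dr)=\frac{e^{\beta_2B(V(r\wedge q))}\,\nu'(dr)}
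{\int e^{\beta_2B(V(s\wedge q))}\,\nu'(ds)} .
\]
\end{theorem}

\begin{theorem}\label{thmC}
Let $\sigma$ and $\tau$ be drawn from $G_1$ and $G_2$.
\begin{itemize}
\item[(a)] In every limit array, $\nu_2([q_1,1])=0$ almost surely.
\item[(b)] If $y$ is strictly increasing, then for every $0<\zeta<w^2/16$ there
is $C$ such that, for all $\varepsilon>0$,
\[
\limsup_{N\to\infty}\P\big(R(\sigma,\tau)\ge q_1-\varepsilon\big)
\le C\varepsilon^{1+\zeta}.
\]
\item[(c)] If $y$ is constant, then $R(\sigma,\tau)\to0$ in probability.
\end{itemize}
\end{theorem}

In the GREM the twin of a state has positive weight, so that
$\nu_2(\{q_1\})>0$ almost surely. Part (a) therefore refutes the conjecture of
\cite{R02}, for all the models and temperatures considered.

\section{Ultrametricity}

This section adapts the invariance and duplication arguments of
\cite{P13,P16}. We include proofs because we need the statements in a
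particular form.

Fix replicas $1,\dots,n$ of any types, with overlap matrix $R^n$. Let
$\Lambda_a$ be the limiting empirical distribution of the vectors
$x=(R_{1l},\dots,R_{nl})$ over the replicas $l$ of type $a$. For a bounded
Borel function $\varphi$, let $\Lambda_a^\varphi$ be the probability measure
proportional to $e^{\beta_a\varphi(x_n)}\Lambda_a(dx)$. In the same way,
$\nu_a^\varphi$ is proportional to $e^{\beta_a\varphi}\nu_a$.

\begin{lemma}\label{inv}
For every nonnegative measurable $F$,
\[
\E F(R^n,\Lambda_1,\Lambda_2)=
\E\big[F(R^n,\Lambda_1^\varphi,\Lambda_2^\varphi)\,\omega_\varphi\big],\qquad
\omega_\varphi=\frac{\exp\big(b_n\int\varphi\,d\mu_{a_n}
+\sum_{l<n}b_l\varphi(R_{ln})\big)}
{\prod_{l\le n}\int e^{b_l\varphi(x_n)}\,\Lambda_{a_l}(dx)} .
\]
\end{lemma}

\begin{proof}
Take $F$ bounded and continuous, and let $\varphi=\sum_p\varphi_pq^p$ be a
polynomial containing only powers with $\gamma_p\ne0$. At finite $N$, and for
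fixed replicas, the Gaussian variable $Z=\sum_p\varphi_pH_p(\sigma^n)/(\gamma_pN)$
has variance $O(1/N)$, and $\Cov(Z,H(\tau))=\varphi(R(\sigma^n,\tau))$. By the
Cameron-Martin formula we may add this function to $H$, provided that we insert
the factor $e^{-Z-{\rm Var}Z/2}$. The shift turns $\Lambda_a$ into
$\Lambda_a^\varphi$. It multiplies the Gibbs density of the $n$ replicas by
$\omega_\varphi\exp\big(b_n\varphi(1)-b_n\int\varphi\,d\mu_{a_n}\big)$.
By (\ref{conc}), $e^{-Z}$ cancels the last exponential in the limit. It is
uniformly integrable, as the same formula with $F=1$ and $2\varphi$ shows.
Adding a constant to $\varphi$ changes nothing. Genericity and bounded
pointwise limits now give all $\varphi$, and equality of measures gives all $F$.
\end{proof}

\begin{lemma}\label{dir}
Let replica $i$ have type $a$, and let $A_0,\dots,A_k$ be a Borel partition
with all $\mu_a(A_j)>0$. The vector $(\nu_{a,i}(A_j))_j$ has the Dirichlet law
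with parameters $(\mu_a(A_j))_j$. It is independent of every function $D$ of
$(\nu_{1,i},\nu_{2,i})$ that is unchanged when both measures are tilted by a
function $\varphi$ constant on each $A_j$.
\end{lemma}

\begin{proof}
We use Lemma \ref{inv} with $n=1$. The choice $\varphi=\one_{A_j^c}$ shows that
the probability of $\nu_{a,i}(A_j)=0$ equals $e^{-\beta_a\mu_a(A_j)}$ times
itself, so it vanishes. Put
$z_j=\beta_a^{-1}\log(\nu_{a,i}(A_j)/\nu_{a,i}(A_0))$ for $j\ge1$. The tilt
$\varphi=\sum_{j\ge1}t_j\one_{A_j}$ sends $z$ to $z+t$, and
$\omega_\varphi=f(z+t)/f(z)$, where
\[
f(z)=\frac{\exp\big(\beta_a\sum_{j\ge1}\mu_a(A_j)z_j\big)}
{1+\sum_{j\ge1}e^{\beta_az_j}} .
\]
Up to a constant, $f$ is the Dirichlet density in these coordinates. For
bounded $g\ge0$, the locally finite measure $\E[g(D)f(z)^{-1};z\in\cdot\,]$ is
therefore translation invariant. Hence it is a multiple of Lebesgue measure,
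which proves both claims.
\end{proof}

\begin{lemma}\label{ultra}
Almost surely $R_{ij}\ge0$ and $R_{ij}\ge\min(R_{il},R_{lj})$, for replicas of
any types. If $i\ne j$ and one of them has type 1, then $R_{ij}\le q_1$.
Moreover, for every $i$ and $a$,
\begin{equation}\label{neg}
\E\,\nu_{a,i}([0,q))^{-\theta/\beta_a}\le C
\qquad\text{if }0<q<q_1\text{ and }0<\theta<y(q).
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be in the support of the law of $R^n$, and put
$c=\max(0,\max_{l<n}r_{ln})$. We claim that replica $n$ can be duplicated: for
a new replica of the same type, the support of the law of $R^{n+1}$ contains
an extension of $r$ with $r_{l,n+1}=r_{ln}$ for $l<n$ and $r_{n,n+1}\le c$.

Write $\Lambda=\Lambda_{a_n}$, fix $\varepsilon>0$, and let
\[
\Omega=\{\|R^n-r\|_\infty<\varepsilon\},\quad
S=\{x:|x_l-r_{ln}|<\varepsilon\text{ for }l<n\},\quad
U=\{x:x_n<c+\varepsilon\}.
\]
By compactness it is enough to exclude that $\Lambda(S\cap U)=0$ almost surely
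on $\Omega$. Suppose that this holds. Since $0$ is in the support of
$\mu_{a_n}$, we have $\gamma:=\mu_{a_n}([c+\varepsilon,1])<1$, and
$\Lambda(U)>0$ by Lemma \ref{dir}. Choose $p>0$ such that
$F=\one_\Omega\one\{\Lambda(U)\ge p\}$ has positive mean. Apply Lemma
\ref{inv} with $\varphi=t\one_{[c+\varepsilon,1]}$ and $t>0$. On $\Omega$ we
have $\omega_\varphi\le e^{b_nt\gamma}$, and $\Lambda^\varphi(U)\ge p$ forces
$\Lambda(S)\le e^{-b_nt}/p$. Now $\Lambda(S)$ is the conditional probability
that the overlaps of replica $n$ with the previous ones satisfy the
constraints in $S$. Hence $\P(\Omega,\Lambda(S)\le u)\le u$. We obtain
$\E F\le e^{-b_nt(1-\gamma)}/p$, which is absurd for large $t$.

Points of the support are Gram matrices of unit vectors. By repeated
duplication we replace each vector by a group of $m$ vectors, and we consider
the barycenters $u_i$ of the groups. If two replicas had overlap $r_{12}<0$,
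we would get $|u_i|^2\le1/m$ and $u_1\cdot u_2=r_{12}$, which is impossible for
large $m$. If three replicas had $r_{12}<r_{13}\le r_{23}$, we would get
$|u_i|^2\le r_{23}+1/m$. Then $|u_2-u_3|^2\le2/m$, so that
$r_{13}-r_{12}\le\sqrt{2/m}$, which is again impossible. If a replica had
overlap above $q_1$ with a replica of type 1 with positive probability, it
would do so with two of them. Their mutual overlap would then exceed $q_1$,
contrary to (\ref{parisi}).

If $i$ has type $a$, then $u=\nu_{a,i}([0,q))$ has the Beta law with parameters
$y(q)/\beta_a$ and $1-y(q)/\beta_a$, which gives (\ref{neg}). Otherwise let $l$
be a new replica of type $a$. The event $R_{il}\ge q$ has conditional
probability $1-u$, and on it $\nu_{a,l}([0,q))=u$ by ultrametricity. So
$\E[(1-u)u^{-\theta/\beta_a}]\le C$, and (\ref{neg}) follows.
\end{proof}

\section{The fluctuations of the weights}

Fix $K\ge2$ and levels $0<t_1<\dots<t_J\le q_1$ in the support of $\mu_1$. We
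allow $K=\infty$ if $t_J<q_1$. Put
\[
h_j(r)=V_K(r\wedge t_j),\qquad C_{ij}=V_K(t_i\wedge t_j).
\]
The matrix $(C_{ij})$ is positive definite, because $V_K$ is positive and
strictly increasing. The following identity is the main step of the paper,
and it is proved in the appendices. The variable $Y_j$ in it is a spectral
statistic of the Hessian, averaged over the cluster of level $t_j$.

\begin{proposition}\label{stein}
The pair $(\nu_1,\nu_2)$ can be realized together with a random vector
$Y\in\mathbb{R}^J$ such that
\begin{equation}\label{eqstein}
\E[Y_j\Psi]=\E\Big[\sum_iC_{ij}\frac{\partial\Psi}{\partial Y_i}
+\frac{d}{dt}\Psi(Y,\nu_1,\nu_2^{th_j})\Big|_{t=0}\Big]
\end{equation}
for all $j$ and all $\Psi=g(Y)F(\nu_1,\nu_2)$. Here $g$ is smooth with compact
support, and $F$ is a finite product of integrals of continuous functions with
respect to $\nu_1$ and $\nu_2$.
\end{proposition}

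In contrast with Lemma \ref{inv}, only $\nu_2$ is tilted in (\ref{eqstein}).
This is what allows us to separate the two temperatures.

\begin{proposition}\label{factor}
Put $\hat Y(r)=\sum_{i,j}Y_i(C^{-1})_{ij}h_j(r)$ and $\nu'=\nu_2^{-\hat Y}$.
Then $Y$ is a centered Gaussian vector with covariance $(C_{ij})$, and it is
independent of $(\nu_1,\nu')$.
\end{proposition}

\begin{proof}
Identity (\ref{eqstein}) extends to $\Psi=g(Y)F(\nu_1,\nu')$. Indeed, on the
support of $g$ we may replace $e^{-\beta_2\hat Y}$ by a long Taylor polynomial.
Then $F(\nu_1,\nu')$ becomes a smooth function of $Y$ and of finitely many
integrals, which can in turn be approximated by polynomials. Both
approximations are uniform together with their first derivatives.

Since $\sum_iC_{ij}\,\partial\hat Y/\partial Y_i=h_j$, the two derivatives in
(\ref{eqstein}) cancel when they act on $\nu'$. Thus
\[
\E[Y_jg(Y)F(\nu_1,\nu')]=\sum_iC_{ij}\,\E[\partial_ig(Y)F(\nu_1,\nu')].
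\]
This says that the measure $\E[F(\nu_1,\nu');Y\in dz]$, multiplied by
$e^{z\cdot C^{-1}z/2}$, has zero gradient as a distribution. So that measure is
a multiple of the Gaussian law, for every $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $K=\infty$ and a sequence of grids with $t_J=q$ that become dense in
$(0,q]$. As a function of $r$, $\hat Y(r)$ has the law of the conditional
expectation of $B(V(r\wedge q))$ given the values $B(V(t_j))$. This is a
piecewise linear interpolation of $B$, so $\hat Y$ converges in law to
$B(V(\cdot\wedge q))$ in $C[0,1]$. Along a subsequence the triple
$(\hat Y,\nu_1,\nu')$ converges in law. Independence passes to the limit, and
so does the relation $\nu_2\propto e^{\beta_2\hat Y}\nu'$, which is continuous.
Finally we complete the limit path to a Brownian motion by means of
independent randomness.
\end{proof}

\section{Chaos of the pure states}

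We now prove Theorem \ref{thmC}. The idea is that the Gaussian factor can push
the twin of a cluster to a weight very close to one at a moderate cost, while
(\ref{neg}) says that such weights are rare.

Fix $0<q<q_1$ and $0<\theta<y(q)$, and put $O=[0,q)$ and
$\alpha=\theta/\beta_2<1$. Let $s\in(q,q_1]$ be in the support of $\mu_1$, let
$A\subset[s,1]$, and let $\Omega$ be an event determined by $\nu_1$. We claim
that
\begin{equation}\label{shift}
\E[\nu_2(A);\Omega]\le e^{\theta^2V(q)/4-\theta^2V_K(s)/8}\,
\Big(\P(\Omega)\;\E\big[\nu_2(A)\nu_2(O)^{-\alpha}\big]\Big)^{1/2}.
\end{equation}
To see this, use Proposition \ref{factor} with the single level $s$, and put
$h=V_K(\cdot\wedge s)$, $v=V_K(s)$ and $\lambda=\theta/2$. Tilting $\nu_2$ by
$\lambda h$ amounts to replacing $Y$ by $Y+\lambda v$ at fixed $(\nu_1,\nu')$.
For $F\ge0$, the Gaussian change of variables and the Cauchy-Schwarz inequality
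give
\[
\E\big[F(\nu_2^{\lambda h})^{1/2};\Omega\big]
=\E\big[F(\nu_2)^{1/2}e^{\lambda Y-\lambda^2v/2};\Omega\big]
\le e^{\lambda^2v/2}\big(\P(\Omega)\,\E F(\nu_2)\big)^{1/2}.
\]
Take $F(\nu)=\nu(A)\nu(O)^{-\alpha}=\nu(A)^{1-\alpha}(\nu(A)/\nu(O))^\alpha$.
The function $h$ takes its maximal value $v$ on $A$, and $h\le V(q)$ on $O$.
So the tilt does not decrease $\nu_2(A)$, and it multiplies
$\nu_2(A)/\nu_2(O)$ by at least $e^{\beta_2\lambda(v-V(q))}$. Therefore
$F(\nu_2^{\lambda h})\ge e^{\theta\lambda(v-V(q))}\nu_2(A)^2$, which proves
(\ref{shift}).

\medskip\noindent\emph{Part (a).}
Take $s=q_1$ and $A=[q_1,1]$, and let $\Omega$ be the sure event. The last
factor in (\ref{shift}) is bounded by (\ref{neg}), and $V_K(q_1)\to\infty$ as
$K\to\infty$. Hence $\E\nu_2([q_1,1])=0$.

\medskip\noindent\emph{Part (c).}
If $y$ is constant, the interval $A=[q,q_1)$ has $\mu_1(A)=0$, so
$\nu_1(A)=0$. Lemma \ref{inv} with $n=1$ and $\varphi=t\one_A$ then has
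$\omega_\varphi=1$. So the law of $\log\big(\nu_2(A)/(1-\nu_2(A))\big)$ is
translation invariant, which forces $\nu_2(A)\in\{0,1\}$. The value $1$ is
excluded by (\ref{neg}). Since $q>0$ is arbitrary, part (a) and the positivity
of the overlaps give $\rho=\delta_0$ in every limit array.

\medskip\noindent\emph{Part (b).}
Choose $q$ close to $q_1$ and $\theta$ close to $y(q)$, so that
$\theta^2w^2/(16\,y(q_1)^2)>\zeta$. For small $\varepsilon$ put
$s=q_1-\varepsilon$, $A=[s,q_1)$ and $\eta=y(q_1)-y(s)$. Then
$0<\eta\le C\varepsilon$ and $\mu_a(A)=\eta/\beta_a$.

Let $i$ be a replica of type $a$, and let $a'$ be the other type. By Lemma
\ref{dir}, $\nu_{a,i}(A)$ has the Beta law with parameters $\eta/\beta_a$ and
$1-\eta/\beta_a$. Its normalizing constant is $\sin(\pi\eta/\beta_a)/\pi$, so
for $u\le1/2$
\begin{equation}\label{beta}
c\eta\le\P(\nu_{a,i}(A)\ge1/2),\qquad
\P(\nu_{a,i}(A)>u)\le C\eta\log(1/u).
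\end{equation}
We first show that $A$ can hardly carry weight at one temperature if it has
extremely small weight at the other:
\begin{equation}\label{small}
\E[\nu_{a',i}(A);\ \nu_{a,i}(A)\le u]\le C\eta^{-1}u^c .
\end{equation}
Let $z_a=\beta_a^{-1}\log\big(\nu_{a,i}(A)/(1-\nu_{a,i}(A))\big)$, and define
$z_{a'}$ likewise. The difference $D=z_{a'}-z_a$ is unchanged by the tilts
$t\one_A$, so it is independent of $z_a$. By (\ref{beta}) and (\ref{neg}), for
every $m$,
\[
c\eta\,\P(D\ge m)\le\P(z_{a'}\ge m)\le
\P\big(\nu_{a',i}(O)\le e^{-\beta_{a'}m}\big)\le Ce^{-\theta m}.
\]
If $\nu_{a,i}(A)\le u$ and $\nu_{a',i}(A)\ge u^{\beta_{a'}/(2\beta_a)}$, then
$D\ge(2\beta_a)^{-1}\log(1/u)-C$. This proves (\ref{small}). From now on
$u=\eta^{L}$, with $L$ a large constant.

Next we bound the last factor in (\ref{shift}). Let $i$ be of type 2. When its
overlap with a replica of type 1 lies in $A$, the two replicas assign the same
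weight to $O$, by ultrametricity. Hence
\[
\E\big[\nu_2(A)\nu_2(O)^{-\alpha}\big]
=\E\big[\nu_{1,i}(A)\nu_{2,i}(O)^{-\alpha}\big].
\]
The event $\nu_{2,i}(A)\le u$ contributes at most $C\eta$ if $L$ is large. This
follows from (\ref{small}) and H\"older's inequality, since (\ref{neg}) also
holds with a slightly larger $\theta$. On the complementary event we bound
$\nu_{1,i}(A)$ by $1$. By the Dirichlet law, $\nu_{2,i}(O)/(1-\nu_{2,i}(A))$ is
independent of $\nu_{2,i}(A)$, and its moment of order $-\alpha$ is bounded.
This event therefore contributes at most
\[
C\eta\int_u^1x^{\eta/\beta_2-1}(1-x)^{-\eta/\beta_2-\alpha}\,dx
\le C\eta\log(1/\eta).
\]

Finally we apply (\ref{shift}) with $K=\infty$ and $\Omega=\{\nu_1(A)>u\}$. We
bound $\P(\Omega)$ by (\ref{beta}), and we use (\ref{small}) on the complement
of $\Omega$. For $L$ large this gives
\[
\rho(A)\le C\eta\log(1/\eta)\,e^{-\theta^2V(q_1-\varepsilon)/8}+C\eta^2 .
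\]
By (\ref{Vlog}) and the choice of $\theta$, the right side is at most
$C\varepsilon^{1+\zeta}$. Together with part (a), this bounds $\rho$ on the
closed set $[q_1-\varepsilon,1]$, uniformly over the limit arrays. Part (b)
follows. \qed

\section*{Conclusions}

In generic spherical models with continuous RSB, the equilibrium states at a
lower temperature are not the sons of the equilibrium states at a higher one,
and the joint weights are not those of the GREM. The saddle point of
\cite{R02} only involves the functions $\chi_a$ below $q_1$, where they agree.
The fluctuations of the Hessian also involve them above $q_1$, through the
coefficients $d_k$. Marginal stability, $\xi''(q_1)\chi(q_1)^2=1$, makes the
resulting variance diverge at the level of the states.

In the marginal one-step models this divergence produces complete chaos. The
solutions of \cite{R02} formally persist there, with a constant $y_u$. So the
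existence of solutions without a free-energy cost is not a valid criterion for
the absence of chaos. A related phenomenon was found in \cite{CP17} for the
pure model with an $N$-dependent perturbation; here the mixture is fixed.

We have proved upper bounds only. When $y$ is strictly increasing, we have not
shown that $\rho\ne\delta_0$, and Theorem \ref{thmB} does not exclude further
fluctuations hidden in $\nu'$. We conjecture that $V$ is the full variance. In
that case correlations would survive at all levels below $q_1$, and the
exponent $1+w^2/16$ would be exact. Our proofs also use genericity, so they do
not cover finite or even mixtures.

\section*{Appendix 1}

In this appendix we construct the spectral statistics of the Hessian and
derive three identities for them. We fix the levels $t_j$, a finite $K$,
integers $n>M$, and $\delta>0$.

\medskip\noindent\emph{The matrices.}
Replicas $1,\dots,n$ have type 1. For each $j$ we choose a set
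$I_j\subset\{2,\dots,n\}$ of $M$ elements, as a function of $R^n$. Whenever
possible, we choose it so that all overlaps between distinct members of
$I_j\cup\{1\}$ lie in $(t_j-\delta,t_j+\delta)$. Let $P$ be the projection on
the orthogonal complement of $\sigma^1,\dots,\sigma^n$. With $\nabla^2$ the
Euclidean Hessian, define
\[
A_j=\frac1M\sum_{l\in I_j}P\,\nabla^2H(\sigma^l)\,P,\qquad
\kappa_j(l)=\frac1M\sum_{l'\in I_j}\xi''(R_{ll'}),\qquad
v_{ij}=\frac1M\sum_{l\in I_i}\kappa_j(l).
\]
We regard $A_j$ as a matrix on the range of $P$, with indices
$\mathsf{a},\mathsf{b},\dots$ in an orthonormal basis. For fixed
configurations, differentiating the covariance of $H$ gives
\begin{equation}\label{cov}
\Cov(A_{i,\mathsf{ab}},A_{j,\mathsf{cd}})=\frac{v_{ij}}N
(\delta_{\mathsf{ac}}\delta_{\mathsf{bd}}+\delta_{\mathsf{ad}}\delta_{\mathsf{bc}}),
\qquad
\Cov(A_{j,\mathsf{ab}},H(\sigma^l))=\frac{\kappa_j(l)}N
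\sigma^l_{\mathsf a}\sigma^l_{\mathsf b}.
\end{equation}
So under the Gaussian law of the couplings the $A_j$ are correlated GOE
matrices.

When $j$ is fixed we drop it and write $v=v_{jj}$. Define the Chebyshev
polynomials by $W_{-1}=0$, $W_0=1$ and $W_{k+1}(x)=xW_k(x)-vW_{k-1}(x)$. Their
generating function $(1-xz+vz^2)^{-1}$ gives
\begin{equation}\label{cheb}
dW_k(A)=\sum_{e+e'=k-1}W_e(A)\,dA\,W_{e'}(A),\qquad
(W_k-vW_{k-2})'=kW_{k-1}.
\end{equation}
We write $W^j_k$, or $W_k$, for the matrix $W_k(A_j)$.

Under $\P$, the norms $\|A_j\|$ have moments of all orders bounded in $N$, and
\begin{equation}\label{trace}
N^{-1}\Tr W^i_kW^j_{k'}-\delta_{kk'}v_{ij}^k\longrightarrow0
\qquad\text{in every }L^p .
\end{equation}
We first check this under the Gaussian law. The limit of the trace is a sum
over non-crossing pairings \cite[Section 5.4]{AGZ}. The Chebyshev polynomials
remove the pairings inside each factor, which leaves $\delta_{kk'}v_{ij}^k$.
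Also, $\|A_j\|>t$ has probability at most $e^{-cNt^2}$ for large $t$. On
$\{\max_j\|A_j\|\le t\}$ the normalized trace is Lipschitz, so by Gaussian
concentration a fixed deviation has probability at most $e^{-cN^2}$ there.
These bounds are uniform in the configurations. Now the law of the couplings
and the $n$ replicas has a density with respect to the product of the Gaussian
and uniform laws. Bounding the partition function below by Jensen's
inequality, we see that the second moment of this density is at most $e^{CN}$.
The Cauchy-Schwarz inequality then transfers both statements to $\P$.

The observables we need are
\begin{align*}
Q^j_k(l,l')&=N^{-1}(P\sigma^l)\cdot W_kP\sigma^{l'},\\
X^j_k&=\frac12\Tr AW_{k-1}-\frac v{2N}\sum_{e+e'=k-2}
\big(\Tr W_e\,\Tr W_{e'}+\Tr W_eW_{e'}\big).
\end{align*}
Their gradients with respect to $A$ have operator norm bounded by a polynomial
in $\|A\|$. More precisely, by (\ref{cheb}) and (\ref{trace}),
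\begin{equation}\label{grad}
\nabla X_k=\tfrac12(xW_{k-1})'(A)-vW_{k-2}'(A)+o(1)=\tfrac k2W_{k-1}+o(1)
\end{equation}
in operator norm, in every $L^p$.

\medskip\noindent\emph{Integration by parts.}
For $m\ge n$ and a function $\psi(l)$ of a replica, define the replica sum
\[
\S_m\psi=\sum_{l\le m}b_l\big(\psi(l)-\psi(l^*)\big),
\]
where $l^*>m$ is a replica of the same type as $l$. Let $Z$ be linear in the
couplings, and let $Z$ and $\Psi$ depend only on the couplings and the first
$m$ replicas. Gaussian integration by parts reads
\begin{equation}\label{ibp}
\E[Z\Psi]=\E[\partial_Z\Psi]+\E[\Psi\,\S_m\psi],\qquad
\psi(l)=\Cov(Z,H(\sigma^l)).
\end{equation}
Here $\partial_Z$ moves each Gaussian variable by its covariance with $Z$, at
fixed configurations. Our test functions $\Psi$ are bounded continuous
functions of $R^m$, the sets $I_j$, and finitely many of the $X^j_k$ and
$Q^j_k(l,l')$ with $l,l'\le m$. They have bounded continuous derivatives in
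$X$ and $Q$.

First take $Z=H_p(\sigma^i)/(\gamma_pN)$ with $i\le m$. Then
$\psi(l)=R_{il}^p$, and $\partial_ZA_j$ has trace norm $O(1/N)$. So
$\partial_Z\Psi$ is negligible, and (\ref{conc}) gives
\begin{equation}\label{id1}
\E[\Psi\,\S_m\varphi(R_{i\cdot})]=
b_i\Big(\varphi(1)-\int\varphi\,d\mu_{a_i}\Big)\E\Psi+o(1)
\end{equation}
for $\varphi=q^p$. By genericity the same holds for every continuous
$\varphi$. These are the two-temperature Ghirlanda-Guerra identities of
\cite{CP13}, with a larger class of test functions.

Next write $W_{k+1}=AW_k-vW_{k-1}$ in $Q_{k+1}(i,i')$, and apply (\ref{ibp}) to
the entries of the first factor $A$. By (\ref{cov}) and (\ref{cheb}), the
derivative of $W_k$ contributes
\[
v\sum_{e+e'=k-1}\frac{\Tr W_e}N\,Q_{e'}(i,i')+o(1)=vQ_{k-1}(i,i')+o(1).
\]
This cancels the term $-vW_{k-1}$. The derivative of $\Psi$ is taken along
matrices of rank at most two, whose norm is $O(1/N)$ times a polynomial in
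$\|A\|$. It is therefore negligible. What remains is
\begin{equation}\label{id2}
\E[\Psi\,Q_{k+1}(i,i')]=
\E\big[\Psi\,\S_m\big(\kappa(\cdot)Q_0(i,\cdot)Q_k(\cdot,i')\big)\big]+o(1).
\end{equation}

Finally apply (\ref{ibp}) to the entries of the first factor in
$\frac12\Tr A_jW^j_{k-1}$. The derivative of $W^j_{k-1}$ is exactly the term
subtracted in the definition of $X^j_k$. We obtain
\begin{equation}\label{id3}
\E[\Psi X^j_k]=\E[\partial\Psi]+
\tfrac12\E\big[\Psi\,\S_m\big(\kappa_j(\cdot)Q^j_{k-1}(\cdot,\cdot)\big)\big],
\end{equation}
where $\partial$ moves $A_i$ by $v_{ij}W^j_{k-1}/N$. By (\ref{grad}) and
(\ref{trace}),
\begin{equation}\label{dX}
\partial X^i_{k'}=\delta_{kk'}\,\tfrac k2\,v_{ij}^k+o(1).
\end{equation}
Identity (\ref{id3}) is exact, and at fixed $N$ it also applies to
$\Psi=X^j_k$. This gives $\E X^2\le C+C(\E X^2)^{1/2}$ for $X=X^j_k$, so the
$X^j_k$ are bounded in $L^2$. The $Q^j_k$ are bounded in every $L^p$.

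Along a further subsequence, the whole family $(R,I,Q,X)$ therefore converges
in law. By uniform integrability, (\ref{id1}) and (\ref{id2}) hold exactly in
the limit. So does (\ref{id3}), with (\ref{dX}) inserted, for test functions
that do not depend on $Q$.

\section*{Appendix 2}

In this appendix we evaluate the replica sums in the limit and prove
Proposition \ref{stein}.

Let $\F_m$ be generated by the limit variables that involve only the first $m$
replicas; it includes all the $X^j_k$. We write $\S\psi\simeq Z$ if
$\E[\S_m\psi\,|\,\F_m]=Z$ whenever $\psi$ is defined in terms of the first $m$
replicas. Identity (\ref{id1}) is an identity between conditional laws. So it
holds for every bounded Borel $\varphi$, which may itself depend on $\F_m$. In
particular
\begin{equation}\label{ball}
\S\,\one\{R_{i\cdot}>s\}\simeq y_{a_i}(s)\qquad(0\le s<1).
\end{equation}

For any replica $l$ put $x^l=(R_{1l},\dots,R_{nl})$ and $r_l=\max_{i\le n}R_{il}$.
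We have $r_l=1$ for $l\le n$, and $r_l\le q_1$ otherwise. By ultrametricity,
$R_{il}>r_i$ implies $x^l=x^i$.

\begin{lemma}\label{sum}
For bounded Borel $f$ we have $\S f(x^\cdot)\simeq\mathcal I(f)$, where
$\mathcal I$ is a bounded linear functional that depends only on $R^n$.
\end{lemma}

\begin{proof}
By (\ref{id1}) it is enough to write $f(x^l)=\sum_{i\le n}f_i(R_{il})$, with
$f_i$ determined linearly by $f$ and $R^n$. We use induction on $n$. Let $i<n$
maximize $R_{in}$, and define
\[
\tilde f(x_1,\dots,x_{n-1})=f(x_1,\dots,x_{n-1},x_i\wedge R_{in}).
\]
If $R_{nl}\le R_{in}$, ultrametricity gives $R_{nl}=R_{il}\wedge R_{in}$, so
$f$ and $\tilde f$ agree at $x^l$. If $R_{nl}>R_{in}$, it gives
$R_{i'l}=R_{i'n}$ for all $i'<n$. Thus $f-\tilde f$ is a function of $R_{nl}$
and $R^n$.
\end{proof}

The part of $Q_k$ that depends on the temperature is described by
\[
S_k(i,i')=(k+1)\int_{r_i}^1\chi_{a_i}(s)^k\,\one\{R_{ii'}>s\}\,ds .
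\]
This expression is symmetric in $i$ and $i'$. Indeed, if it is nonzero then
$x^i=x^{i'}$. If moreover the types differ, then $R_{ii'}\le q_1$, and
$\chi_1=\chi_2$ on $[0,q_1]$. Note also that $\kappa(l)$ is a function of $x^l$.

\begin{lemma}\label{Qk}
There are bounded functions $E_k$, depending on $R^n$ and $I_j$ but not on the
types of $i$ and $i'$, such that almost surely
\[
Q_k(i,i')=E_k(x^i,x^{i'})+\kappa(i)^kS_k(i,i').
\]
\end{lemma}

\begin{proof}
The matrix $R^n$ is ultrametric with off-diagonal entries in $[0,q_1]$. Hence
$R^n\ge(1-q_1){\rm Id}$, and $Q_0(i,i')=R_{ii'}-x^i\cdot(R^n)^{-1}x^{i'}$. We
have $R_{ii'}=S_0(i,i')+R_{ii'}\wedge r_i$. If $l\le n$ satisfies $R_{li}=r_i$,
then $R_{ii'}\wedge r_i=R_{li'}\wedge r_i$, which is a function of
$(x^i,x^{i'})$. This settles the case $k=0$.

By (\ref{id2}),
$\S\big(\kappa(\cdot)Q_0(i,\cdot)Q_k(\cdot,i')\big)\simeq Q_{k+1}(i,i')$.
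Inserting the formulas for $Q_0$ and $Q_k$ produces four terms. By Lemma
\ref{sum}, the term with $E_0E_k$ gives a function of $(x^i,x^{i'})$.

In the term with $S_0E_k$ only replicas $l$ with $x^l=x^i$ contribute, and in
the term with $E_0S_k$ only those with $x^l=x^{i'}$. By (\ref{ball}) and
$\chi_a'=-y_a$,
\[
\S\,S_k(i,\cdot)\simeq(k+1)\int_{r_i}^1\chi_{a_i}^k\,y_{a_i}
=\chi_{a_i}(r_i)^{k+1}=\chi_1(r_i)^{k+1}.
\]
The last equality holds because $r_i\le q_1$ or $r_i=1$. So these two terms are
also functions of $(x^i,x^{i'})$ that do not depend on the types.

The last term is $\kappa(i)^{k+1}\S\big(S_0(i,\cdot)S_k(i',\cdot)\big)$. It
vanishes unless $x^i=x^{i'}$, and so does $S_{k+1}(i,i')$. Suppose then that
$x^i=x^{i'}$. By ultrametricity,
\[
\one\{R_{il}>s\}\,\one\{R_{i'l}>t\}=
\begin{cases}
\one\{R_{ii'}>t\}\,\one\{R_{il}>s\},&s\ge t,\\
\one\{R_{ii'}>s\}\,\one\{R_{i'l}>t\},&s<t .
\end{cases}
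\]
We apply (\ref{ball}) and integrate over the larger of $s$ and $t$. This gives
\[
\S\big(S_0(i,\cdot)S_k(i',\cdot)\big)\simeq\int_{r_i}^1
\big[(k+1)\chi_{a_{i'}}^k\chi_{a_i}+\chi_{a_{i'}}^{k+1}\big](s)\,
\one\{R_{ii'}>s\}\,ds=S_{k+1}(i,i'),
\]
which completes the induction.
\end{proof}

On the diagonal, $S_{k-1}(l,l)=k\int_{r_l}^1\chi_{a_l}^{k-1}$. For a replica of
type 2 this exceeds the corresponding expression with $\chi_1$ by exactly
$d_k$. Therefore
\[
\kappa_j(l)\,Q^j_{k-1}(l,l)=f^j_k(x^l)+\one\{a_l=2\}\,d_k\,\kappa_j(l)^k ,
\]
with $f^j_k$ the same for both types. By Lemma \ref{sum}, the first term
contributes to (\ref{id3}) only a shift of $X^j_k$, by a bounded function of
$R^n$ and $I_j$. We define
\[
Y_j=\sum_{k=2}^K\frac{d_k}k\Big(X^j_k-\tfrac12\,\mathcal I(f^j_k)\Big),\qquad
U(v)=\sum_{k=2}^K\frac{d_k^2}{2k}\,v^k,
\]
so that $V_K=U\circ\xi''$. Identity (\ref{id3}) extends to test functions that
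are merely bounded and measurable in $(R^m,I)$. Approximating the shifts by
simple functions, we may then use $\Psi=g(Y)\Phi(R^m)$. With (\ref{dX}) we get
\begin{equation}\label{almost}
\E[Y_j\,g\,\Phi]=\sum_i\E[U(v_{ij})\,\partial_ig\,\Phi]
+\beta_2\sum_{l\le m,\ a_l=2}
\E\big[g\,\Phi\,\big(U(\kappa_j(l))-U(\kappa_j(l^*))\big)\big].
\end{equation}
Taking $\Phi=1$ and letting $g$ tend to $Y_j$ shows that
$\E Y_j^2\le U(\xi''(1))$, uniformly in $n$, $M$ and $\delta$.

It remains to remove these three parameters. Almost surely the infinite
sequence of replicas of type 1 contains a set $I_j$ with the required
overlaps. If $t_j=q_1$, we take $M$ replicas with $R_{1l}=q_1$. If $t_j<q_1$,
then $y$ is strictly increasing, and we take one replica with $R_{1l}$ in each
of $M$ disjoint subintervals of $(t_j-\delta,t_j)\cap(0,q_1)$. Such replicas
exist by Lemma \ref{dir}, and Lemma \ref{ultra} fixes their mutual overlaps.
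The requirement on $I_j$ is an open condition on $R^n$. Hence, with probability
tending to one as $n\to\infty$, all the limit sets $I_j$ satisfy it with closed
intervals.

On this event, consider any replica $l$. By ultrametricity,
$|R_{ll'}-R_{1l}\wedge t_j|\le2\delta$ for all $l'\in I_j$, with at most one
exception. Thus
\[
\kappa_j(l)=\xi''(R_{1l}\wedge t_j)+O(\delta+M^{-1}),\qquad
v_{ij}=\xi''(t_i\wedge t_j)+O(\delta+M^{-1}).
\]
In (\ref{almost}) we can therefore replace $U(v_{ij})$ by $C_{ij}$ and
$U(\kappa_j(l))$ by $h_j(R_{1l})$. If $m-n$ is kept fixed, the error vanishes
when first $n\to\infty$ and then $M\to\infty$ and $\delta\to0$.

Choose $\Phi=\prod_{n<l\le m}\phi_l(R_{1l})$ with continuous $\phi_l$. Given
$(Y,\nu_1,\nu_2)$, the overlaps $R_{1l}$ with $l>n$ are independent with laws
$\nu_{a_l}$, by exchangeability. So $\Phi$ averages to
$F=\prod_l\int\phi_l\,d\nu_{a_l}$. The last sum in (\ref{almost}), with its
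factor $\beta_2$, averages to $g$ times the derivative of
$F(\nu_1,\nu_2^{th_j})$ at $t=0$. The triple $(Y,\nu_1,\nu_2)$ is tight, and the
law of $(\nu_1,\nu_2)$ does not depend on the parameters. Any limit point
therefore satisfies (\ref{eqstein}). This proves Proposition \ref{stein} for
finite $K$.

If $t_J<q_1$, then $V_K\to V$ uniformly on $[0,t_J]$, and Proposition
\ref{factor} for finite $K$ gives $\E Y_j^2\le V(t_J)$. One more subsequential
limit gives the case $K=\infty$. \qed

\end{document}
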